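# A short proof of the sharp law of large numbers for longest increasing subsequences of discrete samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_n$ be the length of the longest strictly increasing subsequence of $n$ independent samples from a discrete distribution. Basdevant, Gerin and Marivain proved that $L_n\sim\mathbb E L_n$ almost surely, and that $L_n$ lies asymptotically between two explicit sequences $w_n\le f_n$. They conjectured that $L_n\sim f_n$. We give a short, elementary proof of their theorem, and the same proof establishes the conjecture.

## 1. Introduction

Let $A\subset\mathbb R$ be finite or countable. Let $X_1,X_2,\dots$ be i.i.d. with values in $A$, with $\mathbb P(X_1=x)=p_x>0$ for each $x\in A$. Let $L_n$ be the length of the longest strictly increasing subsequence of $X_1,\dots,X_n$, and set $L_0=0$. Define

$$
\varphi(a)=\sum_{x\in A}\frac{p_x}{p_x+a}\quad(a>0),
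\qquad
f_n=\inf_{a>0}\{an+\varphi(a)\},
$$

and let $w_n$ be the unique positive solution of $w_n=\varphi(w_n/n)$. These are the sequences $f_n$ and $w_n$ of [3].

### Previous results

For an atomless distribution, the longest increasing subsequence has length about $2\sqrt n$ (Hammersley [5], Logan and Shepp [6], Vershik and Kerov [13]). For general discrete distributions, the best result I know is the main theorem of Basdevant, Gerin and Marivain.

**Theorem A** ([3, Theorem 1.2]). *For every distribution on $\mathbb Z_{\ge1}$, almost surely,*

$$
\lim_{n\to\infty}\frac{L_n}{\mathbb E L_n}=1,\qquad
\limsup_{n\to\infty}\frac{L_n}{f_n}\le1,\qquad
\liminf_{n\to\infty}\frac{L_n}{w_n}\ge1 .
$$

They show that $w_n\le f_n\le 2w_n$, so this determines $L_n$ up to a factor of $2$. They extend the result to all discrete distributions by a further truncation argument. They conjecture that $L_n/f_n\to1$ almost surely [3, Conjecture 1.3], and prove this when $\limsup_i p_{i+1}/p_i<1$. I know of no other proof of Theorem A and of no proof of the conjecture.

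### What is new

**Theorem 1.** *For every discrete distribution on $\mathbb R$, we have $\mathbb E L_n\le f_n$ for all $n\ge1$. Moreover,*

$$
\frac{L_n}{f_n}\to1\quad\text{almost surely},\qquad\text{and}\qquad \frac{\mathbb E L_n}{f_n}\to1 .
$$

Theorem 1 contains all three assertions of Theorem A, because $w_n\le f_n$. Indeed, for each $a>0$, either $an\ge w_n$ or $\varphi(a)\ge\varphi(w_n/n)=w_n$.

The proof in [3, Sections 2–5] studies one sample size at a time. It Poissonizes the sample, constructs an inhomogeneous Hammersley process with sources and sinks, proves a Burke-type theorem for that process, and counts its lines in two ways. It then uses Poisson and Bernstein tail bounds, regularity estimates for $f_n$ and $w_n$, and two de-Poissonization arguments. Almost sure convergence is obtained separately, from the Efron–Stein inequality.

We avoid these steps by treating all sample sizes at once, through the transform

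$$
\Psi(a)=\sup_{m\ge0}\,(L_m-am).
$$

The proof has three steps.

1. If $am$ is replaced by a suitable random count with mean $am$, the supremum is distributed exactly as a sum of independent Bernoulli variables with total mean $\varphi(a)$.
2. The law of large numbers then gives $\Psi(a)\sim\varphi(a)$ almost surely as $a\downarrow0$.
3. A deterministic argument turns $\Psi\sim\varphi$ into $L_n\sim f_n$.

We use only textbook tools: Chebyshev's inequality, the Borel–Cantelli and Fatou lemmas, the strong law of large numbers, superposition of Poisson processes, and the convergence theorem for Markov chains. The last says that an irreducible aperiodic chain on a countable set, with an invariant probability $\pi$, converges in law to $\pi$ from every starting state [9, Theorem 1.8.3].

### Sources of the ideas

The insertion rule in Section 2 is patience sorting, that is, Schensted's row insertion [1, 11]. Its invertibility is classical. Our extra letter $\infty$ plays the role of the sources of Cator and Groeneboom [4], and our product measure is the law of the sinks in [3]. Similar product weights are stationary for the inhomogeneous PushTASEP on a ring [2].

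Writing a stationary state as a supremum is an idea of Loynes [7]. Recovering a growth rate from stationary states by Legendre inversion is the method of Seppäläinen [12] and O'Connell [10]; see also Martin [8]. That method normally uses a limit shape supplied by subadditivity, which is not available here. Section 4 works directly with the monotone sequence $(L_n)$ instead.

### Elementary facts about $\varphi$

The function $\varphi$ is continuous and decreasing, with $\varphi(a)\le1/a$ and $\varphi(0+)=|A|$. The function $a\varphi(a)$ is increasing. For $0<\varepsilon<1$,

$$
\varphi((1+\varepsilon)a)+\varphi((1-\varepsilon)a)
=\sum_{x\in A}\frac{2p_x(p_x+a)}{(p_x+a)^2-\varepsilon^2a^2}
\le\frac{2\varphi(a)}{1-\varepsilon^2}. \tag{1}
$$

## 2. An exact identity

Take two independent rate-one Poisson processes, independent of $(X_m)$. Let $T_1<T_2<\cdots$ be the arrival times of the first, with $T_0=0$. Let $N(t)$ be the counting function of the second. For $a>0$, put

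$$
Q_a=\sup_{m\ge0}\,\bigl(L_m-N(aT_m)\bigr).
$$

**Lemma 2.** *$Q_a$ is distributed as a sum of independent Bernoulli variables with means $p_x/(p_x+a)$, $x\in A$. In particular, $\operatorname{Var}Q_a\le\mathbb E Q_a=\varphi(a)$.*

**Proof.** Write the letter $X_m$ at time $T_m$, and write an extra letter $\infty$ at each jump time of $t\mapsto N(at)$. Set $p_{\infty}=p_{-\infty}=a$. In chronological order, the letters form an i.i.d. sequence $Y_1,Y_2,\dots$ with

$$
\mathbb P(Y_1=x)=\frac{p_x}{1+a},\qquad x\in A\cup\{\infty\}.
$$

For $t\in[-\infty,\infty)$, define the *$t$-score* of a finite word to be the length of its longest strictly increasing subsequence with values in $(t,\infty)$, minus its number of letters $\infty$. Let $H_t(y)$ be the largest $t$-score of a prefix of the word $y$, the empty prefix included. Among the prefixes of $Y_1Y_2\cdots$ with exactly $m$ finite letters, the shortest has the largest $(-\infty)$-score, namely $L_m-N(aT_m)$. Therefore

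$$
H_{-\infty}(Y_1\cdots Y_k)\uparrow Q_a\qquad\text{as }k\to\infty. \tag{2}
$$

*Computing $H$ by insertion.* For a finite set $S\subset A$ and a letter $x\in A\cup\{\infty\}$, define the set $x\cdot S$ by the following rule:

> Remove from $S$ its largest element that is $\le x$, if there is one. Then add $x$, unless $x=\infty$.

For a word $y=y_1\cdots y_k$, let $S(y)=y_1\cdot(y_2\cdot(\cdots(y_k\cdot\varnothing)))$. We claim that

$$
H_t(y)=|S(y)\cap(t,\infty)|\qquad\text{for all }t. \tag{3}
$$

Both sides vanish for the empty word. A subsequence of $xy$ either uses the first letter or does not, so

$$
H_t(xy)=
\begin{cases}
H_t(y) & \text{if }x\le t,\\
\max\{H_t(y),\,1+H_x(y)\} & \text{if }t<x<\infty,\\
\max\{H_t(y)-1,\,0\} & \text{if }x=\infty.
\end{cases}
$$

The counts $c_t=|S\cap(t,\infty)|$ obey the same recursion when $S$ is replaced by $x\cdot S$. This is clear in the first and third cases. In the second case, if $S$ meets $(t,x]$, then $c_t$ is unchanged and $c_t\ge1+c_x$. If $S$ misses $(t,x]$, then $c_t$ rises from $c_x$ to $1+c_x$. This proves (3).

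*An invariant measure.* Consider the Markov chain $S_k=Y_k\cdot S_{k-1}$, with $S_0=\varnothing$, on the countable set of finite subsets of $A$. Repeated letters $\infty$ lead from any state to $\varnothing$ and keep the chain there. Any state can be reached from $\varnothing$ by inserting its elements in decreasing order. So the chain is irreducible and aperiodic.

Let $\pi$ be the law of the random set that contains each $x\in A$ independently with probability $p_x/(p_x+a)$. This set is almost surely finite, since $\varphi(a)<\infty$, and

$$
\pi(S)=\pi(\varnothing)\prod_{x\in S}\frac{p_x}{a}.
$$

In a move $S'=x\cdot S$, let $z$ be the removed element, with $z=-\infty$ if nothing is removed. The moves are exactly those of the form

$$
S=R\cup\{z\},\qquad S'=R\cup\{x\},\qquad z\le x,\qquad R\cap[z,x]=\varnothing,
$$

where $R\subset A$ is finite and the values $\pm\infty$ are discarded from $S$ and $S'$. Each move satisfies

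$$
p_x\pi(S)=\frac{p_xp_z}{a}\,\pi(R)=p_z\pi(S').
$$

Moreover, each pair $(S',z)$ with $z\in A\cup\{-\infty\}$ comes from exactly one move: $x$ is the least element of $S'\cup\{\infty\}$ that is $\ge z$, and $R=S'\setminus\{x\}$. Hence

$$
\sum_{(x,S):\;x\cdot S=S'}\frac{p_x}{1+a}\,\pi(S)
=\sum_{z\in A\cup\{-\infty\}}\frac{p_z}{1+a}\,\pi(S')=\pi(S').
$$

So $\pi$ is invariant, and $S_k$ converges in law to $\pi$.

Finally, $S_k=S(Y_k\cdots Y_1)$ has the same law as $S(Y_1\cdots Y_k)$. By (2) and (3), $Q_a$ has the law of $|S|$ under $\pi$. $\square$

## 3. Removing the Poisson processes

**Lemma 3.** *If $A$ is infinite, then almost surely $\Psi(a)/\varphi(a)\to1$ as $a\downarrow0$.*

**Proof.** Choose $a_j\downarrow0$ with $\varphi(a_j)=j^2$. By Lemma 2 and Chebyshev's inequality,

$$
\mathbb P\bigl(|Q_{a_j}-j^2|>\varepsilon j^2\bigr)\le\frac1{\varepsilon^2j^2}.
$$

By Borel–Cantelli, $Q_{a_j}/j^2\to1$ almost surely. Since $Q_a$ and $\varphi(a)$ are both nonincreasing in $a$, and $(j+1)^2/j^2\to1$, it follows that

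$$
Q_a/\varphi(a)\to1\quad\text{almost surely as }a\downarrow0. \tag{4}
$$

Fix $\varepsilon\in(0,1)$. By the strong law of large numbers, there is an almost surely finite random $C$ such that

$$
|N(t)-t|\le\tfrac13(\varepsilon t+C),\qquad |T_m-m|\le\tfrac13(\varepsilon m+C)
\qquad\text{for all }t\ge0,\ m\ge0.
$$

In particular $T_m\le 2m+C$. So for all $a\le1$ and all $m$,

$$
|N(aT_m)-am|\le\tfrac13(\varepsilon aT_m+C)+a|T_m-m|\le\varepsilon am+C.
$$

Apply this with $a/(1-\varepsilon)$ and with $a/(1+\varepsilon)$ in place of $a$, and take suprema over $m$. For $a\le1-\varepsilon$ we obtain

$$
Q_{a/(1-\varepsilon)}-C\le\Psi(a)\le Q_{a/(1+\varepsilon)}+C.
$$

Since $a\varphi(a)$ is increasing, we have $\varphi(a/(1-\varepsilon))\ge(1-\varepsilon)\varphi(a)$ and $\varphi(a/(1+\varepsilon))\le(1+\varepsilon)\varphi(a)$. By (4), and since $\varphi(0+)=\infty$, almost surely all limit points of $\Psi(a)/\varphi(a)$ as $a\downarrow0$ lie in $[1-\varepsilon,1+\varepsilon]$. Let $\varepsilon\downarrow0$ along a sequence. $\square$

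## 4. Inverting the transform

The next lemma is deterministic. It uses only that $(L_m)$ is nondecreasing and that $0\le L_m\le m$.

**Lemma 4.** *If $A$ is infinite and $\Psi(a)/\varphi(a)\to1$ as $a\downarrow0$, then $L_n/f_n\to1$.*

**Proof.** The function $\Psi$ is nonnegative and nonincreasing. It is finite near $0$, and hence on all of $(0,\infty)$.

*Upper bound.* Let $b_n>0$ attain the infimum defining $f_n$. Since $\varphi(a)\le1/a$, we have $b_nn\le f_n\le2\sqrt n$, so $b_n\to0$. Hence

$$
L_n\le b_nn+\Psi(b_n)=(1+o(1))f_n.
$$

*Lower bound.* For each $n$ there is a slope $a=a(n)\in(0,1]$ such that

$$
\max_{k\le n}\,(L_k-ak)=\sup_{m\ge n}\,(L_m-am). \tag{5}
$$

Indeed, both sides are finite and convex in $a>0$, hence continuous. At $a=1$, the left side is $0$ and the right side is at most $0$. As $a\downarrow0$, the left side stays at most $n$, while the larger of the two sides is $\Psi(a)\to\infty$. So the intermediate value theorem applies.

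At this slope, both sides of (5) equal $\Psi(a)$. Let $k=k(n)\le n$ attain the maximum on the left. For $0<\varepsilon<1$, the left and right sides of (5) give, respectively,

$$
\Psi((1+\varepsilon)a)\ge\Psi(a)-\varepsilon ak,
\qquad
\Psi((1-\varepsilon)a)\ge\Psi(a)+\varepsilon an. \tag{6}
$$

The second inequality, with $\varepsilon=1/2$, gives $n\le2\Psi(a/2)/a$. This forces $a(n)\to0$ as $n\to\infty$.

Now add the two inequalities in (6), and use $\Psi\sim\varphi$ together with (1). For fixed $\varepsilon$, as $n\to\infty$,

$$
\varepsilon a(n-k)\le\Psi((1+\varepsilon)a)+\Psi((1-\varepsilon)a)-2\Psi(a)
\le\Bigl(\frac{2\varepsilon^2}{1-\varepsilon^2}+o(1)\Bigr)\varphi(a).
$$

Neither $a$ nor $k$ depends on $\varepsilon$. Dividing by $\varepsilon$ and taking $\varepsilon$ arbitrarily small therefore shows that $a(n-k)=o(\varphi(a))$. Hence

$$
L_n\ge L_k=an+\Psi(a)-a(n-k)=an+(1+o(1))\varphi(a)\ge(1-o(1))f_n. \qquad\square
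$$

## 5. Proof of Theorem 1

By definition, $L_n\le N(aT_n)+Q_a$. Taking expectations and using Lemma 2 gives $\mathbb E L_n\le an+\varphi(a)$ for every $a>0$. Thus $\mathbb E L_n\le f_n$.

If $A$ is infinite, Lemmas 3 and 4 give $L_n/f_n\to1$ almost surely.

If $A$ is finite, the elements of $A$ almost surely appear in increasing order somewhere in the sequence, so $L_n\uparrow|A|$. Since $\mathbb E L_n\le f_n\le\varphi(0+)=|A|$, we also have $f_n\to|A|$. Again $L_n/f_n\to1$ almost surely.

In both cases, Fatou's lemma gives $\liminf_n\mathbb E L_n/f_n\ge1$. Together with $\mathbb E L_n\le f_n$, this gives $\mathbb E L_n/f_n\to1$. This proves Theorem 1, and with it Theorem A. $\square$

**Example.** Theorem 1 is strictly stronger than Theorem A. Suppose that $p_i\sim c\,i^{-\beta}$ on $\mathbb Z_{\ge1}$, with $\beta>1$. Comparing the sum with an integral gives

$$
\varphi(a)\sim\kappa\,(c/a)^{1/\beta}\quad(a\downarrow0),
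\qquad
\kappa=\int_0^\infty\frac{du}{1+u^\beta}=\frac{\pi}{\beta\sin(\pi/\beta)}.
$$

Minimizing over $a$, we find that almost surely

$$
L_n\sim f_n\sim(1+\beta)\,(\kappa/\beta)^{\beta/(\beta+1)}\,(cn)^{1/(\beta+1)},
$$

whereas $w_n\sim\kappa^{\beta/(\beta+1)}(cn)^{1/(\beta+1)}$. For $\beta=2$, the ratio $f_n/w_n$ tends to $3\cdot2^{-2/3}\approx1.89$.
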